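\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A matrix barrier for the second boundary condition]{On the second boundary value problem for fully nonlinear flows: a proof by a matrix barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Huang and Ye on the long time existence and convergence of fully nonlinear flows with prescribed gradient image. The Hessian is compared with one explicit matrix, which bounds it in all directions and at all points at once. The proof also shows that the only structure conditions needed on the elliptic operator are its concavity and that of its Legendre dual.
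\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with convex solutions of the equation
\begin{equation}\label{eq}
\frac{\partial u}{\partial t}=F(D^2u)\quad\text{in }\Omega_T=\Omega\times(0,T),
\end{equation}
subject to the second boundary condition
\begin{equation}\label{bc}
Du(\Omega)=\tilde\Omega,\quad t>0,
\end{equation}
and starting from
\begin{equation}\label{ic}
u=u_0,\quad t=0.
\end{equation}
Throughout, $\Omega,\tilde\Omega\subset\mathbb R^n$ are smooth, bounded and uniformly convex, and $0<\alpha_0<1$. The operator $F$ is of class $C^{2+\alpha_0}$ on the cone $\Gamma_+$ of positive definite symmetric matrices. It is a symmetric function of the eigenvalues $\lambda_1\le\dots\le\lambda_n$, and
\begin{equation}\label{mono}
F_i:=\frac{\partial F}{\partial\lambda_i}>0,\quad 1\le i\le n.
\end{equation}

For the Monge--Amp\`ere operator, the stationary problem was solved by P.~Delano\"e \cite{D} in the plane and by L.~Caffarelli \cite{C} and J.~Urbas \cite{U1} in all dimensions. Urbas \cite{U2} went on to more general Hessian equations, and O.C.~Schn\"urer and K.~Smoczyk \cite{SS} treated the corresponding flows. For $F=\sum\arctan\lambda_i$, stationary solutions give special Lagrangian graphs. These were constructed by S.~Brendle and M.~Warren \cite{BW} with the continuity method, and by R.~Huang \cite{H} with the flow.

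R.~Huang and Y.~Ye \cite{HY} extended the last result to a class of operators. They require that
\begin{equation}\label{conc}
F(A)\ \text{ and }\ F^*(A):=-F(A^{-1})\ \text{ be concave on }\Gamma_+,
\end{equation}
and that for all $\mu_1,\mu_2>0$ there be constants $\Lambda_1,\Lambda_2>0$ with
\begin{equation}\label{str}
\Lambda_1\le\sum_iF_i\le\Lambda_2,\qquad \Lambda_1\le\sum_iF_i\lambda_i^2\le\Lambda_2\qquad\text{if }\lambda_1\le\mu_1,\ \lambda_n\ge\mu_2 .
\end{equation}
Our aim is a simpler proof of their main theorem, which we obtain in the following form.

\begin{theorem}\label{t1}
Let $F$ satisfy \eqref{mono}, \eqref{conc} and \eqref{str}. Let $u_0\in C^{2+\alpha_0}(\bar\Omega)$ be uniformly convex with $Du_0(\Omega)=\tilde\Omega$. Then \eqref{eq}--\eqref{ic} has a unique uniformly convex classical solution, defined for all $t\ge0$. There are a constant $C_\infty$ and a uniformly convex $u^\infty\in C^{4+\alpha_0}(\bar\Omega)$ such that
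\[
\lim_{t\to\infty}\|u(\cdot,t)-u^\infty-C_\infty t\|_{C^{4+\alpha}(\bar\Omega)}=0\quad\text{for all }0<\alpha<\alpha_0,
\]
and
\begin{equation}\label{stat}
F(D^2u^\infty)=C_\infty\ \text{ in }\Omega,\qquad Du^\infty(\Omega)=\tilde\Omega.
\end{equation}
If $v\in C^2(\Omega)$ satisfies $D^2v>0$, $Dv(\Omega)=\tilde\Omega$ and $F(D^2v)=c$ for a constant $c$, then $c=C_\infty$ and $v-u^\infty$ is constant. In particular, $C_\infty$ is determined by $\Omega$, $\tilde\Omega$ and $F$.
\end{theorem}

This contains Theorem 1.1 of \cite{HY}. There the convergence is in $C^{1+\zeta}(\bar\Omega)\cap C^{4+\alpha}_{\rm loc}(\Omega)$, $\zeta<1$, and bounds $f_1(\lambda_1)\le F\le f_2(\lambda_n)$ are assumed as well. One further elementary lemma, which is not needed for Theorem \ref{t1}, gives more.

\begin{theorem}\label{t2}
Theorem \ref{t1} remains true without the assumption \eqref{str}.
\end{theorem}

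\begin{remark}
Condition \eqref{mono} is the monotonicity assumed in \cite{HY}. Under \eqref{conc} and \eqref{str} it already follows from $F_i\ge0$. Indeed, $s^2F_1(s,\lambda')$ is nondecreasing in $s$ because $F^*$ is concave. If it vanished for one $s$, it would vanish for all small $s$. For these $s$, symmetry and concavity give $F_j\le F_1=0$ for all $j$, contrary to \eqref{str}.
\end{remark}

The main point is the bound for $D^2u$. In \cite{HY}, as in \cite{U1,SS}, it is assembled from a reduction to the boundary, an obliqueness estimate, and separate estimates for the components of the Hessian along and across the boundary. The sequel \cite{WHB} follows the same plan. The shortest version known to us is the elliptic argument of \cite[Section 2]{BW}, which uses global barriers. It still splits vectors by an oblique projection, extends the projection inside with a cutoff, bounds the tangential derivatives, recovers the full Hessian on the boundary, and then passes to the interior.

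We replace these five steps by one. Let $\nu$ and $\beta$ be the inner unit normals of $\partial\Omega$ at $x$ and of $\partial\tilde\Omega$ at $Du(x)$. By the boundary condition, $D^2u$ maps $\beta$ to a multiple of $\nu$. So does the matrix
\[
Q=I-\beta\otimes\beta+\nu\otimes\nu ,
\]
and $Q$ has an obvious concave extension to the interior. Take the least $M$ with $D^2u\le MQ$. At a boundary contact point, either $M$ can be read off directly, or the null vector of $MQ-D^2u$ is automatically tangential and the boundary condition can be differentiated along it.

The other ingredients have the following sources. Lemmas \ref{Lconc}, \ref{Lobl} and \ref{Lchi} are parabolic variants of Propositions 2.6, 2.12 and 2.8 of \cite{BW}. The use of $h(Du)$ in barriers, of the twice differentiated boundary condition and of the Legendre transform goes back at least to \cite{U1}. Arguing with a null vector is familiar from Hamilton's maximum principle for tensors \cite{Ha}. The convergence proof is a shortened form of the time shift argument of Schn\"urer \cite{S}; see also \cite{AW,HY2}. We use no lemma of \cite{HY}. Apart from maximum principles, the only PDE results quoted in the proof are the classical facts in Proposition \ref{P}, on which the earlier parabolic proofs rest as well.

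Section 2 contains the local theory and a comparison lemma. The a priori estimates are in Section 3. Theorem \ref{t1} is proved in Section 4 and Theorem \ref{t2} in Section 5. Section 6 returns to special Lagrangian graphs.

\section{Short time existence of the flow}

Repeated indices are summed, and we write $\dot u=\partial u/\partial t$ and $F^{ij}=\partial F/\partial u_{ij}$. Fix the usual defining functions $\rho,h\in C^\infty(\mathbb R^n)$ of $\Omega$ and $\tilde\Omega$ (cf.\ \cite{BW}). Each is positive in its domain, negative outside the closure, and has gradient of length one on the boundary. For some $\theta>0$,
\[
D^2\rho\le-\theta I\ \text{ on }\bar\Omega,\qquad D^2h\le-\theta I\ \text{ on }\bar{\tilde\Omega}.
\]
For $(x,p)\in\bar\Omega\times\bar{\tilde\Omega}$ put
\[
\nu=D\rho(x),\qquad\beta=Dh(p).
\]

\begin{lemma}\label{Lbc}
Let $w\in C^2(\bar\Omega)$ with $D^2w>0$ on $\bar\Omega$. Then $Dw(\Omega)=\tilde\Omega$ if and only if $h(Dw)=0$ on $\partial\Omega$. In that case there is a function $\chi$ on $\partial\Omega$ such that, with $p=Dw(x)$,
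\begin{equation}\label{chi}
D^2w\,\beta=\chi\nu,\qquad\chi>0,\qquad\ip\beta\nu>0\quad\text{on }\partial\Omega.
\end{equation}
\end{lemma}

\begin{proof}
The map $Dw$ is injective on $\bar\Omega$ and $U=Dw(\Omega)$ is open, so $\partial U=Dw(\partial\Omega)$. This gives one implication. Conversely, let $\partial U\subset\partial\tilde\Omega$. The bounded open set $U$ lies in the convex hull of $\partial U$, hence in $\tilde\Omega$. It has no boundary point there, so $U=\tilde\Omega$.

The function $h(Dw)\ge0$ vanishes on $\partial\Omega$, so its gradient $D^2w\,\beta$ equals $\chi\nu$ there with $\chi\ge0$. Finally, $\chi\ip\beta\nu=\ip{D^2w\,\beta}{\beta}>0$.
\end{proof}

Accordingly, by a \emph{solution} on a time interval $J$ we mean a function $u\in C^{2,1}(\bar\Omega\times J)$ (two derivatives in $x$, one in $t$) such that
\begin{equation}\label{flow}
D^2u>0,\quad \dot u=F(D^2u)\ \text{ on }\bar\Omega\times J,\qquad h(Du)=0\ \text{ on }\partial\Omega\times J.
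\end{equation}

\begin{lemma}[Comparison]\label{Lcomp}
If $u$ and $w$ are solutions on $[t_1,t_2]$, then
\[
\max_{\bar\Omega}(u-w)(\cdot,t_2)\le\max_{\bar\Omega}(u-w)(\cdot,t_1),
\]
with equality only if $u-w$ is constant on $\bar\Omega\times[t_1,t_2]$.
\end{lemma}

\begin{proof}
The difference $z=u-w$ satisfies $\dot z=a^{ij}z_{ij}$, where $a^{ij}=\int_0^1F^{ij}(D^2w+sD^2z)\,ds$ is continuous and positive definite. On $\partial\Omega$ the concavity of $h$ gives
\[
\ip{Dh(Dw)}{Dz}\ge h(Du)-h(Dw)=0,
\]
and $Dh(Dw)$ points strictly inward by \eqref{chi}. By the strong maximum principle and Hopf's lemma, if $z$ attains its maximum over the cylinder at a time $t_0>t_1$, then $z$ is constant for $t\le t_0$. Both claims follow.
\end{proof}

We quote two facts from the general theory of oblique problems for uniformly parabolic equations.

\begin{proposition}\label{P}
Let $F$ be concave and satisfy \eqref{mono}.

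{\rm(a)} Let $w\in C^{2+\alpha_0}(\bar\Omega)$ satisfy $D^2w>0$ on $\bar\Omega$, and $h(Dw)=0$, $\ip{Dh(Dw)}{\nu}>0$ on $\partial\Omega$. Then for some $T>0$ problem \eqref{flow} has a solution in $C^{2+\alpha_0,1+\alpha_0/2}(\bar\Omega_T)$ with initial value $w$.

{\rm(b)} Let $u\in C^{2+\alpha_0,1+\alpha_0/2}(\bar\Omega\times[t_0-2\delta,t_0])$ be a solution with
\[
|u|+|Du|\le N,\qquad N^{-1}I\le D^2u\le NI,\qquad \ip{Dh(Du)}{\nu}\ge N^{-1}\ \text{ on }\partial\Omega.
\]
Then $u\in C^{4+\alpha_0,2+\alpha_0/2}(\bar\Omega\times[t_0-\delta,t_0])$, with norm bounded in terms of $N,\delta,\alpha_0,\Omega,h$ and $F$.
\end{proposition}

Part (a) is the local existence theorem \cite[Theorem 8.5.4]{Lu}, applied to $u-w$. Part (b) is the Evans--Krylov estimate up to an oblique boundary \cite[Chapter XIV, Theorem 14.22]{Li}, followed by the linear Schauder theory \cite[Chapter IV]{Li} for difference quotients. Such estimates are usually stated for globally defined operators, which is no restriction here. One replaces $F$ by the infimum of its tangent planes at the matrices between $(2N)^{-1}I$ and $2NI$, and rewrites the boundary condition as at the end of \cite[Section 2]{BW}.

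By Lemmas \ref{Lbc} and \ref{Lcomp} and part (a), problem \eqref{eq}--\eqref{ic} has a unique solution $u$ for a short time. Let $T^*$ be the supremum of the $T$ for which it exists in $C^{2+\alpha_0,1+\alpha_0/2}(\bar\Omega_T)$. By (b), $u$ is of class $C^{4+\alpha_0,2+\alpha_0/2}$ up to $\partial\Omega$ for $0<t<T^*$.

\section{Preliminary estimates}

Fix $T<T^*$ and choose $a,b>0$ with $aI\le D^2u_0\le bI$. In this section $C$ and $c_0$ denote positive constants depending only on $\rho$, $h$ and $u_0$. Condition \eqref{str} enters only in Corollary \ref{Cor}.

\begin{lemma}[$\dot u$-estimate]\label{Ldot}
We have $F(aI)\le F(D^2u)\le F(bI)$. Consequently $\lambda_1\le b$ and $\lambda_n\ge a$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lcomp}, $u(x,t+s)-u(x,t)$ lies between the minimum and the maximum of $u(\cdot,s)-u_0$. Dividing by $s$ and letting $s\downarrow0$, we see that $\dot u$ lies between the minimum and the maximum of $F(D^2u_0)$. Now use \eqref{mono}.
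\end{proof}

Let $L=F^{ij}(D^2u)\partial_{ij}-\partial_t$. Differentiating \eqref{eq} and using the concavity of $F$, we get
\begin{equation}\label{lin}
Lu_k=0,\qquad Lu_{\xi\xi}\ge0\quad\text{for every fixed }\xi\in\mathbb R^n.
\end{equation}
Functions of $(x,p)$ will be regarded as functions of $(x,t)$ through $p=Du(x,t)$, and $\partial_\beta$ denotes the derivative of the composite function in the direction $\beta$. Since $\beta$ points inward, the weak maximum principle takes the following form.
\begin{itemize}
\item[$(*)$] If $LW\le0$, then $W$ attains its minimum over $\bar\Omega_T$ either at $t=0$, or at a point of $\partial\Omega\times(0,T]$ where $\partial_\beta W\ge0$.
\end{itemize}

\begin{lemma}\label{Lconc}
Let $\Phi(x,p)$ be smooth on $\bar\Omega\times\bar{\tilde\Omega}$, and let $Z=(x,Du)$. Then
\begin{gather}
L\Phi=F^{ij}\,D^2\Phi(\partial_iZ,\partial_jZ)\quad\text{in }\Omega,\label{LPhi}\\
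\partial_\beta\Phi=\ip{D_x\Phi}{\beta}+\chi\ip{D_p\Phi}{\nu}\quad\text{on }\partial\Omega.\label{bPhi}
\end{gather}
In particular, $L\Phi\le0$ if $\Phi$ is concave.
\end{lemma}

\begin{proof}
Apply the chain rule, using $LZ=0$ in \eqref{LPhi} and $D^2u\,\beta=\chi\nu$ in \eqref{bPhi}.
\end{proof}

The function $\phi=\rho(x)+h(p)$ is uniformly concave in $(x,p)$. Along the solution it is positive in $\Omega$ and zero on $\partial\Omega$. Define
\begin{equation}\label{VQ}
V=\ip\beta\nu+K\phi,\qquad Q=(|\beta|^2+K\phi)I-\beta\otimes\beta+\nu\otimes\nu .
\end{equation}
We fix $K$ so large that $V$ and all $\ip{Q\xi}{\xi}$, $|\xi|=1$, are concave on $\bar\Omega\times\bar{\tilde\Omega}$, and that $V>0$ on $\bar\Omega$ at $t=0$. The latter is possible because, at $t=0$, $\ip\beta\nu>0$ near $\partial\Omega$.

\begin{lemma}[Obliqueness]\label{Lobl}
$\ip\beta\nu\ge c_0$ on $\partial\Omega\times[0,T]$.
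\end{lemma}

\begin{proof}
Apply $(*)$ to $V$. At a minimum point on $\partial\Omega\times(0,T]$, \eqref{bPhi} gives
\[
0\le\partial_\beta V=\ip{D^2\rho\,\beta}{\beta}+\chi\ip{D^2h\,\nu}{\nu}+K(1+\chi)\ip\beta\nu\le(1+\chi)(KV-\theta).
\]
Hence $V\ge c_0:=\min\{\theta/K,\ \min_{\bar\Omega}V(\cdot,0)\}$ on $\bar\Omega_T$, and $V=\ip\beta\nu$ on $\partial\Omega$.
\end{proof}

The remaining estimates involve $F$ only through the ratio
\[
r=\frac{\sum_iF_i\lambda_i^2}{\sum_iF_i},\qquad R=\max_{\bar\Omega_T}r .
\]

\begin{lemma}\label{Lchi}
$\chi\le C(1+R)$ on $\partial\Omega\times[0,T]$.
\end{lemma}

\begin{proof}
By \eqref{LPhi}, $L(A\rho-h(Du))\le(CR-A\theta)\sum F_i$ for $A>0$. Also $h(Du_0)\le C\rho$, because $h(Du_0)$ is Lipschitz and vanishes on $\partial\Omega$. So $(*)$ gives $h(Du)\le A\rho$ on $\bar\Omega_T$ for some $A\le C(1+R)$. Both sides vanish on $\partial\Omega$, and their inner normal derivatives are $\chi$ and $A$.
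\end{proof}

We come to the main step.

\begin{lemma}[Hessian estimate]\label{Lhess}
$D^2u\le C(1+R)I$ on $\bar\Omega_T$.
\end{lemma}

\begin{proof}
For $|\xi|=1$,
\[
\ip{Q\xi}{\xi}=\big(|\beta|^2-\ip\beta\xi^2\big)+\ip\nu\xi^2+K\phi
\]
is a sum of nonnegative terms. The last is positive in $\Omega$. On $\partial\Omega$ the first two cannot both vanish, since $\ip\beta\nu>0$. Thus $0<Q\le CI$ on $\bar\Omega_T$, and there is a least $M>0$ such that
\[
D^2u\le MQ\quad\text{on }\bar\Omega_T .
\]
It suffices to show that $M\le C(1+R)$.

For some fixed unit vector $\xi$, the function $W=M\ip{Q\xi}{\xi}-u_{\xi\xi}$ has minimum zero. By \eqref{lin} and Lemma \ref{Lconc}, $LW\le0$. If $W$ vanishes somewhere at $t=0$, then $M\le C$. Otherwise $(*)$ provides a point $(x_0,t_0)\in\partial\Omega\times(0,T]$ where $W=0$ and $\partial_\beta W\ge0$. We work at this point.

Since $MQ-D^2u\ge0$ and $W=0$, we have $D^2u\,\xi=MQ\xi$. Take the inner product with $\beta$. As $D^2u\,\beta=\chi\nu$ and $Q\beta=\ip\beta\nu\nu$, we find
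\[
\big(M\ip\beta\nu-\chi\big)\ip\nu\xi=0 .
\]

Case (i): $M\ip\beta\nu=\chi$. Then $M\le\chi/c_0$, and Lemma \ref{Lchi} finishes the proof.

Case (ii): $\xi$ is tangent to $\partial\Omega$. Then $Q\xi=\xi-\ip\beta\xi\beta$. Since $\xi,\nu$ are orthonormal and $|\beta|=1$,
\[
|D^2u\,\xi|^2=M^2\big(1-\ip\beta\xi^2\big)\ge M^2\ip\beta\nu^2\ge c_0^2M^2 .
\]
The function $h(Du(\cdot,t_0))-\chi(x_0,t_0)\rho$ vanishes on $\partial\Omega$ and has zero gradient at $x_0$. Its second derivative in the tangent direction $\xi$ is therefore zero, that is,
\[
\partial_\beta u_{\xi\xi}=-D^2h(D^2u\,\xi,D^2u\,\xi)+\chi\rho_{\xi\xi}\ge\theta c_0^2M^2-C\chi .
\]
On the other hand, $\partial_\beta W\ge0$ and \eqref{bPhi} give
\[
\partial_\beta u_{\xi\xi}\le M\,\partial_\beta\ip{Q\xi}{\xi}\le CM(1+\chi).
\]
Hence $M\le C(1+\chi)$, and Lemma \ref{Lchi} applies again.
\end{proof}

The lower bound follows by symmetry. The Legendre transform $u^*(p,t)=\ip xp-u(x,t)$, $p=Du(x,t)$, is as regular as $u$ and satisfies
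\[
D^2u^*=(D^2u)^{-1},\qquad \dot u^*=-\dot u=F^*(D^2u^*),\qquad Du^*(\tilde\Omega)=\Omega .
\]
The operator $F^*$ is concave, and $F^*_i(\lambda_1^{-1},\dots,\lambda_n^{-1})=\lambda_i^2F_i(\lambda)>0$. Thus the lemmas above apply to $u^*$, whose ratio is $1/r$, and
\begin{equation}\label{dual}
(D^2u)^{-1}\le C\big(1+\max_{\bar\Omega_T}r^{-1}\big)I .
\end{equation}

\begin{corollary}\label{Cor}
Under \eqref{str} there is a constant $N$ such that
\begin{equation}\label{C2}
N^{-1}I\le D^2u\le NI\quad\text{on }\bar\Omega\times[0,T^*).
\end{equation}
\end{corollary}

\begin{proof}
By Lemma \ref{Ldot}, \eqref{str} applies with $\mu_1=b$ and $\mu_2=a$. So $r$ and $r^{-1}$ are at most $\Lambda_2/\Lambda_1$, independently of $T$. Now use Lemma \ref{Lhess} and \eqref{dual}.
\end{proof}

\section{Long time existence and convergence}

\noindent{\bf Proof of Theorem \ref{t1}.}

\smallskip
\emph{Part 1: Existence for all time.} The gradient $Du$ is bounded by \eqref{bc}, and $\dot u$ by Lemma \ref{Ldot}. Suppose that $T^*<\infty$. By Lemma \ref{Lobl}, \eqref{C2} and Proposition \ref{P}(b), $u$ extends as a solution to $[0,T^*]$ and belongs to $C^{2+\alpha_0,1+\alpha_0/2}(\bar\Omega_{T^*})$. Proposition \ref{P}(a), with $w=u(\cdot,T^*)$, continues it in the same class beyond $T^*$. This contradiction shows that $T^*=\infty$.

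\smallskip
\emph{Part 2: Convergence.} Fix $\bar x\in\Omega$. By the same estimates, the functions
\[
u^{(k)}(x,t)=u(x,k+t)-u(\bar x,k),\qquad k=2,3,\dots,
\]
are bounded in $C^{4+\alpha_0,2+\alpha_0/2}(\bar\Omega\times[0,2])$. A subsequence converges in $C^{2,1}$ to a solution $w$ of the same H\"older class.

Let $0<s\le1$. By Lemmas \ref{Lcomp} and \ref{Ldot}, $\max_{\bar\Omega}\big(u(\cdot,t+s)-u(\cdot,t)\big)$ is nonincreasing in $t$ and bounded, so it has a limit $m_s$. Hence
\[
\max_{\bar\Omega}\big(w(\cdot,t+s)-w(\cdot,t)\big)=m_s\quad\text{for all }t\in[0,1].
\]
The equality case of Lemma \ref{Lcomp} gives $w(x,s)-w(x,0)=m_s$ for all $x$. Therefore $\dot w(\cdot,0)=\lim_{s\downarrow0}m_s/s$ is a constant $C_\infty$, and $u^\infty=w(\cdot,0)$ solves \eqref{stat}.

Now $u^\infty+C_\infty t$ is a solution. Put $z=u-u^\infty-C_\infty t$. By Lemma \ref{Lcomp}, $\max z(\cdot,t)$ is nonincreasing and $\min z(\cdot,t)$ is nondecreasing. Their difference tends to zero along the chosen subsequence of times $k$. So $z(\cdot,t)$ converges uniformly to a constant, which we add to $u^\infty$. As $z(\cdot,t)$ is bounded in $C^{4+\alpha_0}(\bar\Omega)$ for $t\ge2$, the convergence holds in $C^{4+\alpha}(\bar\Omega)$ for every $\alpha<\alpha_0$.

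\smallskip
\emph{Part 3: Uniqueness.} Let $v$ and $c$ be as in the theorem. Passing to the Legendre transforms of $v$ and $u^\infty$ replaces $F,c,C_\infty$ by $F^*,-c,-C_\infty$, so we may assume $c\ge C_\infty$. The function $z=v-u^\infty$ is Lipschitz, hence continuous on $\bar\Omega$. By concavity,
\[
F^{ij}(D^2u^\infty)z_{ij}\ge c-C_\infty\ge0 .
\]
Suppose that $z$ is not constant. Then it attains its maximum only on $\partial\Omega$, say at $x_0$. Put $p_0=Du^\infty(x_0)$ and $\beta=Dh(p_0)$. As $\beta$ points strictly inward, Hopf's lemma gives $\varepsilon>0$ with $z(x_0+s\beta)\le z(x_0)-\varepsilon s$ for small $s>0$. But $Dv$ takes values in the convex set $\tilde\Omega$, so $\ip{Dv}{\beta}\ge\ip{p_0}{\beta}$ in $\Omega$. Integrating, $z(x_0+s\beta)\ge z(x_0)-o(s)$, a contradiction. Hence $z$ is constant and $c=C_\infty$. \qed

\section{Proof of Theorem \ref{t2}}

Lemma \ref{Lhess} is linear in $R$, so it is enough to know that $r=o(\lambda_n)$. This property appears in \cite{U2}, and as hypothesis F6 in the work of Jiang and Trudinger \cite{JT}. On the positive cone it is automatic.

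\begin{lemma}\label{Lalg}
Let $F$ be concave and satisfy \eqref{mono}, and let $b,\varepsilon>0$. There is a constant $C_\varepsilon$ such that
\[
\sum_iF_i\lambda_i^2\le\big(\varepsilon\max_i\lambda_i+C_\varepsilon\big)\sum_iF_i\qquad\text{whenever }F(\lambda)\le F(bI).
\]
\end{lemma}

\begin{proof}
Write $S=\sum F_i$. For such $\lambda$, concavity gives
\[
F(2bI)\le F(\lambda)+\sum_iF_i\,(2b-\lambda_i)\le F(bI)+2bS,
\]
so $S\ge\sigma$ for a constant $\sigma>0$.

Suppose that for each $k$ the inequality fails with $C_\varepsilon=k$ at a point $\lambda^k$. Pass to a subsequence along which $\lambda_i^k\to\infty$ for $i$ in a set $J$, while the other coordinates converge. For large $k$ we have $\sum_{i\notin J}F_i\,(\lambda^k_i)^2\le kS$, and hence
\[
\sum_{i\in J}F_i\lambda_i^k>\varepsilon S ,
\]
where $F_i$ and $S$ are evaluated at $\lambda^k$. After thinning out and relabelling the sequence, we may also assume that $\lambda_i^{k-1}\le\lambda_i^k/2$ for $i\in J$, and $\lambda_i^{k-1}\le\lambda_i^k+\varepsilon/4$ for $i\notin J$. By concavity again,
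\[
F(\lambda^k)-F(\lambda^{k-1})\ge\sum_iF_i\,(\lambda_i^k-\lambda_i^{k-1})\ge\frac\varepsilon2S-\frac\varepsilon4S\ge\frac{\varepsilon\sigma}4 .
\]
Thus $F(\lambda^k)\to\infty$, contrary to $F(\lambda^k)\le F(bI)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t2}.}
Let $N_T$ be the largest eigenvalue of $D^2u$ on $\bar\Omega_T$. Lemmas \ref{Ldot}, \ref{Lhess} and \ref{Lalg} give
\[
N_T\le C(1+\varepsilon N_T+C_\varepsilon),
\]
and the choice $\varepsilon=1/(2C)$ bounds $N_T$ independently of $T$. The same argument applies to $u^*$, because $F^*(D^2u^*)=-F(D^2u)\le F^*(a^{-1}I)$. This proves \eqref{C2}, which is the only consequence of \eqref{str} used in Section 4. \qed

\section{Applications to special Lagrangian graphs}

Warren \cite{W} derived the special Lagrangian equations for a family of Euclidean and pseudo-Euclidean metrics $g_\tau$ on $\mathbb R^n\times\mathbb R^n$, $0\le\tau\le\pi/2$. Up to normalizing constants they read $F_\tau(D^2u)=c$, where
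\[
F_\tau=\sum_if_\tau(\lambda_i),\qquad f_\tau'(s)=\frac1{(1+s^2)\sin\tau+2s\cos\tau}.
\]
On $(0,\infty)$ the function $f'_\tau$ is positive and decreasing, and $s^{-2}f_\tau'(1/s)=f_\tau'(s)$. Hence $F_\tau$ satisfies \eqref{mono} and is concave, and $F_\tau^*-F_\tau$ is constant. So Theorem \ref{t2} applies for every $\tau$. This includes the Monge--Amp\`ere case $\tau=0$, where \eqref{str} fails and \cite{HY} needs a modified barrier. Since $F_\tau$ is smooth, Schauder theory gives $u^\infty\in C^\infty(\bar\Omega)$. We thus recover in one statement the existence results for these equations in \cite{D,C,U1,BW,HY,CHY}.

\begin{corollary}
For every $\tau\in[0,\pi/2]$ there is a uniformly convex $u\in C^\infty(\bar\Omega)$, unique up to an additive constant, such that $F_\tau(D^2u)$ is constant and $Du$ maps $\Omega$ diffeomorphically onto $\tilde\Omega$. The graph of $Du$ is special Lagrangian in $(\mathbb R^n\times\mathbb R^n,g_\tau)$.
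\end{corollary}

\end{document}
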